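\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{COLLINEAR CONFIGURATIONS\\ OF THREE VORTICES ON A SPHERE.\\
Bifurcations and stability for arbitrary intensities}

\begin{abstract}
The relative equilibria of three vortices on a great circle are classified for
all nonzero intensities and all values of the moment. Their branches, the exact
number of turning points on each branch, and their Lyapunov stability are
determined. The classification involves a new curve in the space of intensities,
which has no counterpart in the planar problem.
\end{abstract}

\section{Introduction}

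The problem of three vortices is integrable both on a plane and on a sphere.
Its bifurcation diagram is formed by the relative equilibria. These are the
equilateral (Thomson) configurations and the collinear ones, which on the sphere
lie on a great circle. The equilateral configurations are elementary, so the
difficulty is in the collinear ones.

On the plane the moment can be scaled out, and the collinear configurations are
the roots of one cubic equation. Their number and stability are known for all
intensities from the works of Conte and de Seze \cite{CS}, Tavantzis and Ting
\cite{TT} and Aref \cite{Aref}. Global phase portraits are given in
\cite{AG,GS}.

On the sphere, where the equations go back to Bogomolov \cite{Bog}, the moment
is an essential parameter. Kidambi and Newton \cite{KN} obtained the conditions
of relative equilibrium. Pekarsky and Marsden \cite{PM} found the symplectic
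leaves and derived stability criteria by the energy--momentum method. Sakajo
\cite{Sak} classified motions with the help of computation, and Borisov, Mamaev
and Bizyaev \cite{BMB} classified the topological types of the leaves. The
closest works to ours are those of Borisov and Lebedev \cite{BL2,BL3}. They
constructed bifurcation diagrams for sample intensities by numerical
continuation from the planar limit. They discovered collinear branches that are
born from the two-vortex problem and then merge with other branches at turning
points of the moment. To our knowledge, the number of these turning points has
not been determined, and it was not known whether the computed diagrams hold for
other intensities.

We solve this problem for all nonzero intensities. For distinct positive
intensities there are always exactly two turning points, so the branch structure
computed in \cite{BL2} is the only possible one (Theorem~1). For distinct
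intensities of different signs there are one, two or four simple turning points,
and we find the region where each number occurs (Theorem~2). One of the cases
described in \cite{BL3} by a single diagram is divided into two by an explicit
algebraic curve. Coinciding intensities are treated in closed form, and
Theorem~3 settles Lyapunov stability, including all degenerate cases. The method
is to write the collinear configurations as a plane cubic, and then to determine
the sign of the second derivative of the moment at each turning point on it.

\section{Algebraic description of collinear configurations}

Vortices with intensities $\Gamma_k\ne0$ at points $\mathbf n_k$ of the unit
sphere move by the law
$$
\frac{d\mathbf n_k}{dt}=\frac1{2\pi}\sum_{l\neq k}\Gamma_l
\frac{\mathbf n_l\times\mathbf n_k}{|\mathbf n_l-\mathbf n_k|^2}.
$$
Below $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, $a_k=1/\Gamma_k$, and
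$\sigma_1,\sigma_2,\sigma_3$ are the elementary symmetric functions of the
intensities. Following \cite{BP,BL2}, we use the variables
$m_k=\frac14|\mathbf n_i-\mathbf n_j|^2$ and
$\Delta=\mathbf n_1\cdot(\mathbf n_2\times\mathbf n_3)$. They satisfy
$$
\Delta^2=4F,\qquad F=2\sum m_im_j-\sum m_k^2-4m_1m_2m_3 .
$$
The integrals of moment and energy are $d=\sum a_km_k$ and
$f=\sum a_k\log m_k$. The vector $\mathbf J=\sum\Gamma_k\mathbf n_k$ has
$|\mathbf J|^2=\sigma_1^2-4\sigma_3d$. The reduced equations are
\begin{equation}\label{red}
\frac{dm}{dt}=\frac{\sigma_3\Delta}{16\pi}\,\nabla f\times\nabla d,\qquad
\frac{d\Delta}{dt}=-\frac{\sigma_3}{4\pi}\,\delta f,
\end{equation}
where $\delta$ is the vector field $\frac12\nabla F\times\nabla d$.
A \emph{collinear configuration} is an equilibrium of \eqref{red} with
$\Delta=0$. Stability always refers to \eqref{red}, and perturbations may change
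$d$. The system is reversible, and a common factor of the intensities only
rescales time. So we may assume that at most one intensity is negative.

Three points of a great circle form a Euclidean triangle with angles
$\varphi_k$, and
$$
m_k=\sin^2\varphi_k,\qquad
\frac{\partial F}{\partial m_k}=-\sin2\varphi_i\sin2\varphi_j,\qquad
2\,\delta\varphi_k=a_i\sin2\varphi_i-a_j\sin2\varphi_j .
$$
Thus on $F=0$ the field $\delta$ is a skew gradient of $d$. It vanishes only
when $\Gamma_k\propto\sin2\varphi_k$, that is, when $\mathbf J=0$. Such a
configuration exists exactly when the $|\Gamma_k|$ satisfy the strict triangle
inequalities. It is then unique, and we denote it by $O$.

Introduce homogeneous coordinates
$(u_1:u_2:u_3)=(\cot\varphi_1:\cot\varphi_2:\cot\varphi_3)$ and put
$$
x=\sum u_k,\quad e=\sum u_iu_j,\quad p=u_1u_2u_3,\quad
\rho=\frac ep=\sum\frac1{u_k},\quad r=\frac1\rho,\quad \kappa=x\rho .
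$$
Since $\sum\cot\varphi_i\cot\varphi_j=1$, triangles correspond one-to-one to the
points with $e>0$, which we call \emph{physical}. From
$(u_k+u_i)(u_k+u_j)=e+u_k^2$ we see that at such points all sums $u_i+u_j$ have
the sign of $x$. Acute triangles have $\kappa\ge9$, with equality only for the
equilateral one. Obtuse triangles have $\kappa<0$. With
$\ell=\sqrt e\,\operatorname{sign}x$,
\begin{equation}\label{mk}
m_k=\frac{e}{e+u_k^2}=\frac{x-u_k}{x-r},\qquad
\sin2\varphi_k=\frac{2u_km_k}{\ell}.
\end{equation}
Hence $\sigma_3\,\delta f=\det(\cot\varphi,\sin2\varphi,\Gamma)
=-2\det(u,u^2,\Gamma)/(xe-p)$, where $u^2=(u_1^2,u_2^2,u_3^2)$. The collinear
configurations are therefore the physical points of the cubic
\begin{equation}\label{cubic}
\cE:\qquad \sum\Gamma_k\,u_iu_j(u_i-u_j)=0 .
\end{equation}
The vectors $u$ and $u^2$ are parallel at seven points, which lie on $\cE$ for
all intensities:
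$$
C_k:\ u_i=u_j=0,\qquad R_k:\ u_k=0,\ u_i=u_j,\qquad T:\ u_1=u_2=u_3 .
$$
At $C_k$ the vortices $i$ and $j$ coalesce, $R_k$ is a right isosceles triangle,
and $T$ is the Thomson configuration. The cubic also contains the point
$S=(\Gamma_1:\Gamma_2:\Gamma_3)$. It is physical when $\sigma_2>0$, and is then
the static configuration.

Until Section~5 the intensities are distinct. Outside the seven points,
$\Gamma=c_1u+c_2u^2$, so the $u_k$ are distinct and nonzero. The $k$th partial
derivative of \eqref{cubic} is then $\pm(c_1+2c_2u_k)u_iu_j(u_i-u_j)$, which
vanishes for at most one $k$. At the seven points the gradient is nonzero by
inspection. So $\cE$ is nonsingular, also over $\mathbb C$.

If $c_1c_2\neq0$, we fix the scale of $u$ once and for all by
\begin{equation}\label{norm}
u_k(2-u_k)=z\Gamma_k,\qquad\text{that is,}\qquad
y_k^2=1-z\Gamma_k,\quad y_k=1-u_k .
\end{equation}
The solutions with $z=0$ are the seven points and $u=0$. The latter represents
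$S$, since nearby $u=z\Gamma/2+z^2\Gamma^2/8+\dots$ Points with $c_1=0$
correspond to $z=\infty$, and are real only for positive intensities. The curve
\eqref{norm} is traced by the equations of an Euler top,
\begin{equation}\label{top}
\dot u_k=\tfrac12\Gamma_ky_iy_j,\qquad \dot z=Y,\qquad Y=y_1y_2y_3=1-x+e-p .
\end{equation}
The dot denotes differentiation in a parameter $\tau$ along the curve. This
parameter is regular on $\cE$. Indeed, for $z\neq0$ the relation
$\dot u\parallel u$ would make the three products $y_iy_j$ equal, which is
impossible for distinct $y_k$. For $z=0$ regularity is seen directly.

A branch of collinear configurations can end only on the conic $e=0$. Apart from
the $C_k$, the points of $\cE$ on this conic are $u_k=1/\xi_k$, where
$$
\sum\xi_k=0,\qquad \sum\Gamma_k\xi_k^2(\xi_i-\xi_j)=0 .
$$
This is the classical cubic for collinear configurations on a plane, with signed
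distances $\xi_k$. We call such points \emph{planar} and denote any of them by
$P$. There are at most three, counted with multiplicity. At a planar end
$d\to0$, and at an end $C_k$ we have $d\to a_i+a_j$.

\section{Stability coefficient and turning points}

Define
\begin{equation}\label{Phi}
\begin{gathered}
\Phi=U-eV,\qquad \Lambda=r^2\Phi/z^2,\\
U=(\rho^2-3\rho-2)x^2+(4\rho+9)x-9,\qquad V=4\rho^2-6\rho+3-x\rho .
\end{gathered}
\end{equation}
We first show that at a collinear configuration the quantity $Q=\delta(\delta f)$
and the nontrivial eigenvalues $\pm\lambda$ of \eqref{red} are given by
\begin{equation}\label{QL}
Q=\frac{8(x-2)\,p}{\sigma_3^2\,z\,(x-r)^2}\,\Lambda,\qquad
\lambda^2=-\frac{\Lambda}{16\pi^2}.
\end{equation}
Let $z\neq0,\infty$ and $x\ne2$. Put $L=(2-x)f+(x-r)d$, with $x$ and $r$ frozen
at the given point, and $\chi=\prod(2-u_k)=z^3\sigma_3/p$. From \eqref{mk} and
\eqref{norm},
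$$
\nabla L=\mu\nabla F,\quad \mu=-\frac{z(x-r)^2}{4p},\qquad
\frac{\partial L}{\partial\varphi_k}=\frac{2z}\ell,\qquad
\frac{\partial^2L}{\partial\varphi_k^2}=-2a_kH_k,
$$
$$
H_k=2+r-2u_k+\frac{2-x}{e}\,u_k^2,\qquad
\delta\varphi_k=\frac{z(x-2)(2-u_k)(u_i-u_j)}{\ell(x-r)\chi}.
$$
The field $\delta$ preserves $d$ and $\sum\varphi_k$, so
$(2-x)Q=-2\sum a_kH_k(\delta\varphi_k)^2$. The sums
$\sum u_iu_j(u_i-u_j)^2u_k^n$ for $n=0,1,2,3$ equal
$$
x^2e-4e^2+3xp,\quad 2p(x^2-3e),\quad p(xe-9p),\quad 2p(e^2-3xp).
$$
They give $e\sum u_iu_j(u_i-u_j)^2(2-u_k)H_k=4p^2\Phi$. Since
$a_k(2-u_k)=z/u_k$, the first formula in \eqref{QL} follows. Next,
$\nabla f\times\nabla d=2\mu\delta/(2-x)$. So the linearization of \eqref{red}
has $\lambda^2=-\sigma_3^2\mu Q/(32\pi^2(2-x))$, which is the second formula.

Both $Q$ and $\lambda^2$ are analytic on the physical part of $\cE$. Hence
$\Lambda$ extends analytically to all of it. Expanding \eqref{Phi} gives
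\begin{equation}\label{special}
\begin{array}{ll}
\text{near }R_k:& r^2\Phi=(u_i-u_j)^2-2u_k(4-u_i-u_j)+\text{terms of order}\ge3,\\[3pt]
\text{at }R_k:& 4\Lambda=\nu_k:=(\Gamma_i-\Gamma_j)^2-2\Gamma_k(\Gamma_i+\Gamma_j),\\[3pt]
\text{near }T:& \Phi=-\frac1{16}(\sigma_1\sigma_2-9\sigma_3)z^3+O(z^4),\\[3pt]
\text{at }S:& \sigma_3^2\Phi=\sigma_1^2\sigma_2^2-4\sigma_2^3
   +4\sigma_1\sigma_2\sigma_3-9\sigma_3^2\\[3pt]
 &\phantom{\sigma_3^2\Phi}=\sum\Gamma_i\Gamma_j(\Gamma_i-\Gamma_j)^2(\sigma_2+\Gamma_k^2).
\end{array}
\end{equation}
At $z=\infty$ the sign of $\Lambda$ is that of $e(\kappa-3)-2x^2$, the part of
$\Phi$ of highest degree in $u$. This is negative for obtuse triangles. It is
positive for acute ones, where $e\kappa\ge3x^2$ and $3e<x^2$.

Near $C_k$ we always have $\Phi>0$. If $\Gamma_i+\Gamma_j\ne0$, then
$r^2\Phi\to4$, and the physical side is $z(\Gamma_i+\Gamma_j)>0$. If
$\Gamma_i+\Gamma_j=0$, then $\rho\to-\frac12$ and $\Phi\to4$, and both sides are
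physical.

Write a prime for $2z\,d/d\tau$, and put $K=\sum y_iy_j=3-2x+e$. By \eqref{top},
in the variables $x,\rho,e$ this derivation equals $YX_1+KX_2$, where
\begin{equation}\label{X}
X_1=(x-3)\partial_x-2\rho\partial_\rho+e\partial_e,\qquad
X_2=\partial_x-\partial_\rho+(1-r)e\partial_e .
\end{equation}
At a planar point with $z\ne0,\infty$ we have $e=\rho=0$, and therefore
\begin{equation}\label{planar}
\Phi=(2x-3)(3-x),\quad \rho'=2x-3,\quad z\sigma_1=x(2-x),\quad
z^2\sigma_2=2p(3-x).
\end{equation}

The field $\delta$ is a skew gradient of $d$, and $\delta f=0$ is a regular
equation of $\cE$. So $Q$ equals the derivative of $d$ along $\cE$ times a
nonvanishing analytic factor. One zero of $Q$ is $O$, where $x=2$ and $d$ has an
extremum. We call the other zeros \emph{turning points}. At a simple turning
point two collinear configurations merge and disappear as $d$ varies. The type
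of a turning point is governed by
$$
Z=\rho(3\rho^2-\rho-1)x^2-(12\rho^3+2\rho^2-11\rho+3)x+20\rho^2-21\rho+6,
\qquad \zeta=r^2Z .
$$
We also put
$$
\Pi_1=(x-2)(\rho-2)-1,\qquad \Pi_2=(x-4)(\rho-1)-1,\qquad
\cD=\prod(u_i-u_j)^2 .
$$
Let $\cM$ be the manifold of pairs consisting of distinct intensities and a
physical point of their cubic with $z\neq\infty$.

\begin{lemma}
There is a positive analytic function $G$ on $\cM$ such that at every turning
point in $\cM$
\begin{equation}\label{rule}
\dot Q=(2-x)\,G\,\zeta .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cD/e=-4e^2+(x^2+18xr-27r^2)e-4x^3r$. Substituting $eV=U$ and
expanding, we obtain the following identities on $\Phi=0$:
\begin{gather}
\rho^2V^2\,\cD/e=-(\kappa-9)^2(\kappa-1)\,\Pi_1\Pi_2,\label{disc}\\
\rho VY=\Pi_1\,[(\rho^2-\rho-1)x-2\rho^2+3],\qquad
VK=\Pi_1\,[(\rho+1)x-6\rho],\label{YK}
\end{gather}
\begin{align*}
VX_1\Phi={}&(2\rho^3+4\rho)x^3+(4\rho^4-27\rho^3-36\rho^2+30\rho-6)x^2\\
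&-(24\rho^4-140\rho^3-66\rho^2+150\rho-36)x-48\rho^3-144\rho^2+207\rho-54,\\
\rho VX_2\Phi={}&(\rho^4-3\rho^3+\rho^2+4\rho)x^3
-(4\rho^5-21\rho^4+30\rho^3+5\rho^2-12\rho+6)x^2\\
&+(8\rho^5-52\rho^4+46\rho^3+123\rho^2-129\rho+27)x\\
&+16\rho^4+48\rho^3-213\rho^2+162\rho-27 .
\end{align*}
The last four combine into
\begin{equation}\label{dPhi}
\rho V^2\Phi'=(\kappa-9)\,\Pi_1\Pi_2\,Z .
\end{equation}
With \eqref{disc} this gives $e(\kappa-9)(\kappa-1)\Phi'=-\rho\cD Z$. Since $U$
and $V$ are coprime, $\Phi$ is irreducible, and the identity also holds at zeros
of $\Phi$ with $V=0$. By \eqref{QL}, formula \eqref{rule} holds for $z\ne0$ with
$$
G=\frac{4r^2\cD}{\sigma_3^2z^4(x-r)^3(x-9r)}>0 .
$$
The orders in $z$ of $(r,\cD,x-r,x-9r)$ are $(1,2,0,0)$ at $R_k$, $(0,6,0,2)$ at
$T$ and $(1,6,1,1)$ at $S$. So $G$ remains analytic and positive there. The
function $\zeta$ is analytic there too, with
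\begin{equation}\label{zspecial}
\zeta(R_k)=8-12(\Gamma_i+\Gamma_j)/\Gamma_k,\qquad \zeta(T)=80/3,\qquad
\zeta(S)=20-12\kappa .
\end{equation}
On $z=0$ the function $Q$ is a nonzero multiple of one of the three polynomials
in the intensities that appear in \eqref{special}. Each has nonzero differential
at its zeros. For $\nu_k$, differentiate in $\Gamma_k$. For the other two, use
$\sigma_1,\sigma_2,\sigma_3$ as local coordinates and differentiate in
$\sigma_3$; a zero at a physical $S$ requires $\sigma_1,\sigma_2>0>\sigma_3$.
Thus $Q=0$ meets $z=0$ transversally in $\cM$, and \eqref{rule} extends by
continuity.
\end{proof}

To find the sign of $\zeta$ we use the variable $w=(x-4)\rho$, which is analytic
at $R_k$. Then
\begin{equation}\label{zeta}
\zeta=12w-4+(3w^2-10w+7)r-(w^2-3w+6)r^2-(w^2+3w)r^3 .
\end{equation}
Also
\begin{equation}\label{Z24}
Z|_{x=2}=-3\rho(2\rho-1)^2,\qquad Z|_{x=4}=-4\rho^2+7\rho-6<0 .
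\end{equation}
For $r<1$ let $W(r)$ be the least positive root of the quadratic
$\zeta(\cdot,r)$. If $0\le r<1$, the coefficients of $w^2$, $w$, $1$ are
nonnegative, positive and negative. So $W$ is the only positive root, and $W<1$
because $\zeta(1,r)=8-4r^2-4r^3>0$. If $r<0$, then by \eqref{Z24} it is the only
root with $2<x<4$. In both cases $\zeta_w>0$ at the root, and $W$ is analytic.

\begin{lemma}
Let $\Phi=0$ at a physical point with $z\neq0,\infty$. Then $x\ne2$, and:

{\rm(a)} if $x<0$, the triangle is obtuse and all $u_k<2$;

{\rm(b)} $\zeta<0$ if all $u_k\in(0,2)$, or if one is negative and two exceed $2$;

{\rm(c)} $\zeta>0$ if the triangle is acute and at least two $u_k$ exceed $2$,
or if it is obtuse and all $u_k<2$;

{\rm(d)} if exactly one $u_k$ exceeds $2$, then $r<1$ and $\zeta$ has the sign of
$w-W(r)$.
\end{lemma}

\begin{proof}
We use \eqref{disc} and two more identities, the second valid on $\Phi=0$:
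\begin{equation}\label{chi}
V=(2\rho-1)\Pi_1-2(\rho-1)\Pi_2,\qquad
\rho V\chi=\Pi_2\,[\Pi_1+2\rho(\rho-1)(x-4)] .
\end{equation}

\emph{Acute triangles.} Here $\kappa>9$, so $\Pi_1\Pi_2\le0$, with equality only
if $V=0$. This excludes $x,\rho<0$, where both $\Pi_1$ and $\Pi_2$ are positive.
For $x,\rho>0$, the inequality $\Pi_1\ge0$ forces $x,\rho>2$, and $\Pi_2\geq0$
forces $x>4$, $\rho>1$. If one of $\Pi_1,\Pi_2$ vanishes, so does the other, by
\eqref{chi}. Two cases remain.

(A1) $\Pi_1>0>\Pi_2$. Then $\rho>2$, $2<x<5$ and $V>0$. By \eqref{Z24} and
convexity in $x$, we have $Z<0$ if $x\le4$. By \eqref{chi}, $\chi>0$ implies
$x<4$.

(A2) $\Pi_2\ge0\ge\Pi_1$. Then $0<r<1$ and $w\ge1/(1-r)>1$, so $\zeta>0$.

If at least two $u_k$ exceed $2$, then either $x>6$, or $x>4$ and $\chi>0$. So
(A2) holds. Now let all $u_k\in(0,2)$ and $x>4$. The function
$1/(2-\varepsilon)-1/2$ is strictly superadditive on $(0,2)$. Applied to
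$\varepsilon_k=2-u_k$, this gives $\rho<1+1/(x-4)$, that is, $\Pi_2<0$. Hence
(A1) holds whenever all $u_k\in(0,2)$. This proves the lemma for acute triangles.

\emph{Obtuse triangles.} Here $\kappa<0$, so $V>0$, $U>0$ and $\Pi_1\Pi_2>0$.
If $x<0<\rho$, then $U>0$ forces $\rho>3$, and all three terms of $Z$ are
positive. Two of the $u_k$ are negative, so the third is less than $1/3$.

Let $x>0$ and $b=-\rho>0$. Then
$$
Z=3x(4-x)b^3+(20-2x-x^2)b^2+(x^2-11x+21)b+6-3x .
$$
The signs of the coefficients give $Z>0$ for $x<2$ and $Z<0$ for $4\le x\le8$.
For $x\ge8$,
$$
3Z+2bU=-b\,[(7x^2-36x)b^2-(3x^2-14x+60)b+x^2+15x-45]+18-9x .
$$
The bracket is at least $x^2(\frac52b^2-3b+1)>0$, so again $Z<0$.

If $\Pi_1,\Pi_2>0$, then $x<2$. If $\Pi_1,\Pi_2<0$, then $x>3$, and by
\eqref{chi} $\chi>0$ implies $x>4$. When all $u_k<2$ we have $\chi>0$ and $x<4$,
so $x<2$ and $Z>0$. When some $u_k>2$ we have $x>2$. Assertions (b) and (d)
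follow.
\end{proof}

We shall often use the following observation. If the derivative of a function
has one strict sign at all its zeros on an interval, there is at most one zero,
and the signs near the ends show whether it exists.

\section{Bifurcational analysis for positive intensities}

\begin{theorem}
Let $\Gamma_1>\Gamma_2>\Gamma_3>0$. The collinear configurations form three
disjoint open arcs
$$
B_1:\ P,\,R_1,\,T,\,S,\,C_1;\qquad B_2:\ P,\,R_2,\,C_3;\qquad
B_3:\ P,\,R_3,\,C_2 .
$$
Each of $B_2$, $B_3$ has exactly one turning point, which is simple. Before it
$d$ increases and $\Lambda<0$. After it $d$ decreases and $\Lambda>0$.

The arc $B_1$ has no turning point, and on it $\Lambda<0$ before $T$ and
$\Lambda>0$ after $T$. If $\Gamma_1\ge\Gamma_2+\Gamma_3$, then $d$ increases
along $B_1$. Otherwise $d$ increases up to the point $O$, which lies between $S$
and $C_1$, and then decreases.
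\end{theorem}

\begin{proof}
For $0<z\le1/\Gamma_1$ all $u_k$ lie in $(0,2)$, and only $y_1$ can vanish. The
four choices of signs of $y_2,y_3$ give the physical arcs $SC_1$, $C_2R_3$,
$C_3R_2$ and $R_1T$. On the last three $x>2$, since $|y_1|<|y_2|,|y_3|$.

For $z<0$ there are eight choices of signs, and opposite ones meet at
$z=\infty$. One resulting arc is $TS$. It is physical, and on it first all
$u_k>2$ and then all $u_k<0$. The other three are the arcs $R_kC_k$. On them
first $u_k<0$ and $u_i,u_j>2$, and then $u_k>2$ and $u_i,u_j<0$. Each is
physical near $R_k$ and nonphysical near $C_k$. Hence each contains exactly one
of the at most three planar points. This gives $B_1,B_2,B_3$, and $x=2$ is
possible only on $SC_1$.

At a planar point $xp<0$. Since $\sigma_2>0$, \eqref{planar} gives $x<0$ or
$x>3$. So $\Phi<0$ near each planar end. If the end has $z=\infty$, the same
follows from the part of $\Phi$ of highest degree.

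By Lemma~2(a), $\Lambda$ has no zeros where $x<0$, and it has none at
$z=\infty$. Consider the rest of $B_2$, of $B_3$, and of $B_1$ before $T$. There
$x>2$, and $\zeta<0$ at turning points by Lemma~2(b). This also holds at $R_k$ by
\eqref{zspecial}, because $\nu_k=0$ implies $2\Gamma_k<\Gamma_i+\Gamma_j$. By
Lemma~1 each of these three arcs has at most one turning point, and it is
simple. Since $\Phi>0$ near $C_k$, it exists on $B_2$ and $B_3$. Since
$\sigma_1\sigma_2>9\sigma_3$, we have $\Phi<0$ just before $T$, so it does not
exist on $B_1$.

Between $T$ and $z=\infty$, and between $S$ and $C_1$, the function $\Lambda$ is
positive near both ends. At its zeros $x>2$, and $\zeta$ has a fixed sign on
each of the two arcs by Lemma~2. So there are no zeros. Finally, $d>0$ starts
from $0$ and is strictly monotone between the zeros of $Q$.
\end{proof}

\section{Coinciding intensities}

Let $\Gamma=(1,1,\gamma)$, with $\gamma\neq0$ of either sign. The cubic splits
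into the line $u_1=u_2$ and the conic $\gamma u_1u_2+u_3(u_3-u_1-u_2)=0$. The
derivation of \eqref{QL} and the identity \eqref{dPhi} remain valid.

For $u=(h,h,s)$, formula \eqref{Phi} gives
\begin{equation}\label{iso}
p^2\Phi=2h^2s(h+s)(h-s)^2(1-h)(2-h).
\end{equation}
The \emph{symmetric} configurations are parametrized by $v=s/h>-\frac12$, and
\eqref{norm} gives $h=2(v-\gamma)/(v^2-\gamma)$. Hence
\begin{equation}\label{sym}
m_1=\frac{1+2v}{2+2v},\qquad d=2m_1+\frac{4m_1(1-m_1)}\gamma,\qquad
\Lambda=\frac{(v^2-1)(v^2-2v+\gamma)}{(1+2v)^2}.
\end{equation}
The only possible critical point of $d$ on this family is $O$.

The \emph{asymmetric} configurations form mirror pairs
$$
u_{1,2}=1\pm\sqrt{1-z},\qquad u_3=s,\qquad z=s(2-s)/\gamma<1,\qquad
e=s(2+2\gamma-s)/\gamma>0 .
$$
With $q=(1-\gamma)s^2-4(1+\gamma)s+2(1+\gamma)^2$ and
$n=2+2\gamma-(1-\gamma)s$, we find
\begin{equation}\label{asym}
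d=\frac{(2+2\gamma-s)(1+\gamma+\gamma s)}{\gamma n},\qquad
\frac{\partial d}{\partial s}=\frac q{n^2},\qquad
\Lambda=\frac{2(1-z)q}{e^2}.
\end{equation}
For $\gamma<1$ they leave the symmetric family in pitchfork bifurcations, at
those of the points $v=1\pm\sqrt{1-\gamma}$ that exceed $-\frac12$. For
$\gamma=1$ the cubic consists of three lines through $T=O$.

The roots of $q$ are $s=\omega^2/(2-\omega)$, where $\omega^2=2+2\gamma$. A
double root occurs only for $\gamma=-1$, $s=0$, and is nonphysical. At a root
the conditions $e>0$ and $z<1$ become
$$
\gamma(1-\omega)>0,\qquad \gamma(\omega+2)(3\omega^3-6\omega^2+6\omega-4)>0 .
$$
The last factor is increasing in $\omega$. Thus \emph{the asymmetric family has
one mirror pair of turning points if $\gamma>1$ or $-\frac12<\gamma<-g_*$, and
none otherwise}. Here $g_*\approx0.215$ is the real root of
$9g^3-27g^2+24g-4$.

\begin{remark}
For any intensities, a level of the moment contains at most six collinear
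configurations. For distinct intensities the level is the cubic
$e\sum a_k(x-u_k)=d\,(xe-p)$. It meets the irreducible curve $\cE$ in at most
nine points, three of which are the $C_k$. For coinciding intensities,
\eqref{sym} and \eqref{asym} give at most $2+4$. The bound is attained for
$\Gamma=(1,1,1)$ and $2<d<9/4$.
\end{remark}

\section{Bifurcational analysis for one negative intensity}

Let $\Gamma_1>\Gamma_2>0$ and $\Gamma_3=-g<0$. Two critical values of $g$ are
known from the planar problem \cite{CS,Aref,AG}. The first is
$g_0=\Gamma_1\Gamma_2/(\Gamma_1+\Gamma_2)$, where $\sigma_2=0$. The second is
the value $g_1\in(\Gamma_2,\Gamma_1+\Gamma_2)$ at which two planar points merge.
Its existence and uniqueness are recovered below.

The sphere adds one more critical set. Let $\rho_-<0$ be the real root of
$4\rho^3-6\rho+3$, and $\rho_+>2$ the real root of $2\rho^3-6\rho^2+3\rho-1$.
For $1/\rho_-<r<1/\rho_+$ put
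\begin{equation}\label{Sigma}
x=4+rW(r),\qquad e=U/V,\qquad \Gamma_k\propto u_k(2-u_k),
\end{equation}
where the $u_k$ are the roots of $u^3-xu^2+e(u-r)$. For $r=0$ take
$\Gamma\propto(3,1+\sqrt3,1-\sqrt3)$. We order the intensities as above,
normalize $\Gamma_1=1$, and denote the resulting set of points $(\Gamma_2,g)$ by
$\Sigma$.

\begin{theorem}
The set $\Sigma$ is a simple arc in the region
$\Omega=\{0<\Gamma_2<1,\ 0<g<g_0\}$, joining $(0,0)$ to $(1,g_*)$. It divides
$\Omega$ into a part $\Omega_0$ adjacent to $g=0$ and a part $\Omega_2$ adjacent
to $g=g_0$. The collinear configurations form the following disjoint open arcs.
\begin{itemize}
\item[$B_1$:] from $P$ (if $g<\Gamma_1$) or $C_2$ (otherwise), through
$R_1,T,R_3$, to $C_2$ (if $g\le\Gamma_1$) or $P$ (otherwise).
\item[$B_2$:] from $P$ (if $g<\Gamma_2$) or $C_1$ (otherwise), through $R_2$, to
$C_3$.
\item[$B_3$:] present only for $g<g_1$; from $P$ to $C_1$ (if $g\le\Gamma_2$) or
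to another $P$ (otherwise).
\end{itemize}
The numbers of turning points are
$$
\begin{array}{c|ccccc}
 &\Omega_0&\Sigma&\Omega_2&g_0\le g<g_1&g\ge g_1\\ \hline
B_1&0&1\ \text{(double)}&2&1&1\\
B_2&1&1&1&0&0\\
B_3&1&1&1&1&\text{absent}
\end{array}
$$
and all but the indicated one are simple. On each arc $\Lambda>0$ near the final
end. It vanishes only at the turning points and at $T$, and its order is the
multiplicity of the turning point, increased by one at $T$. The turning points
of $B_1$ precede $R_3$. The point $O$, if it exists, lies on $B_1$ after $R_3$.
\end{theorem}

We prove the theorem in four steps.

\paragraph{The branches.}
Now $-1/g\le z\le1/\Gamma_1$, and $y_2$ never vanishes. So \eqref{norm} consists
of two closed curves. In the order of increasing $\tau$ they are composed of the
following arcs.
$$
\begin{array}{c|c|l}
C_2R_1&z<0&u_1<0<u_3<2<u_2\\
R_1T&z>0&0<u_1<u_2<2<u_3,\quad u_1+u_2>2\\
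TR_3&z<0&0<u_3<2<u_2<u_1\\
R_3C_2&z>0&u_3<0<u_1<u_2<2,\quad u_1+u_2>2\\ \hline
C_1R_2&z<0&u_2<0<u_3<2<u_1\\
R_2C_3&z>0&0<u_2<u_1<2<u_3,\quad u_1+u_2<2\\
C_3S&z<0&u_1<u_2<0<u_3<2\\
SC_1&z>0&u_3<0<u_2<u_1<2,\quad u_1+u_2<2
\end{array}
$$
The three arcs with all $u_k>0$ are physical. A planar point has $x>2$ on
$C_2R_1$ and $C_1R_2$, and $x<0$ on $C_3S$. On $R_3C_2$ it has
$x\ge\frac34(u_1+u_2)>\frac32$. By the formula for $\rho'$ in \eqref{planar},
each of these four arcs contains at most one planar point. It does so exactly
when it is physical near one end only. With the description of the physical side
of $C_k$, this gives $B_1$ and $B_2$.

It remains to examine $C_3S$ and $SC_1$. If $g<g_0$, the three planar points lie
on $C_2R_1$, $C_1R_2$ and $C_3S$. Then $B_3$ runs from the last of them through
$S$ to $C_1$. If $g=g_0$, the third planar point is $S$ itself. Near it
$\rho\to-\frac32$ and $\Phi\to-9$, and $B_3=SC_1$.

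If $g>g_0$, the arc $C_3S$ is nonphysical. For $g_0<g\le\Gamma_2$ the arc $SC_1$
contains an odd number of planar points, and $C_2R_1$ contains one. So $SC_1$
contains exactly one, and it is simple. For $g>\Gamma_2$ the arc $SC_1$ is
nonphysical near both ends, so it contains none or two. At fixed $u_1$, the
function $\rho$ on $SC_1$ strictly increases with $g$, and physical points are
those with $\rho<0$. Hence they exist exactly for $g$ below some $g_1>\Gamma_2$.
Planar points of $SC_1$ have $0<x<2$, which gives $\sigma_1>0$ by
\eqref{planar}. Thus $g_1$ is finite, the two planar points merge at $g=g_1$,
and $g_1<\Gamma_1+\Gamma_2$.

On $B_3$ we have $x<2$. On $B_2$, and on $B_1$ up to $R_3$, we have $x>2$. This
locates $O$.

\paragraph{The arc $B_3$ and the end of $B_1$.}
For $g\neq g_0$ the initial point of $B_3$ has $x<\frac32$, either because $x<0$
or because $\rho$ decreases there. A planar final point has $\frac32<x<2$. By
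\eqref{planar}, in all cases $\Phi$ is negative near the initial end and
positive near the final end. At turning points $\zeta>0$, by Lemma~2(c) and
\eqref{zspecial}. So $B_3$ has exactly one turning point, and it is simple.

At $R_3$ we have $\nu_3>0$, so $\Phi>0$. At any later zero of $\Phi$ on $B_1$,
Lemmas~1 and~2(c) and \eqref{QL} would give $\dot\Phi>0$. So there is no such
zero.

\paragraph{The arc $B_2$ and the beginning of $B_1$.}
Let $B$ be either $B_2$ or the part of $B_1$ up to $R_3$. Here $\zeta$ can take
both signs at turning points. Put $B^\circ=B_2$ in the first case. In the
second, let $B^\circ$ be the initial subarc $u_1<1$; note that $u_1$ increases
along $R_1T$. On $B^\circ$ we have $r<1$ and $z/r>0$, and $Q$ has the sign of
$\Phi$. Put $\Theta=w-W(r)$.

\begin{lemma}
If $\Theta=0$ and $\Phi\le0$ at a point of $B^\circ$, then $\dot\Theta>0$ there.
\end{lemma}

\begin{proof}
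Since $\dot\zeta=\zeta_w\dot\Theta$ at this point, it suffices to prove
$\dot\zeta>0$. Substitution gives
\begin{equation}\label{ends}
\begin{array}{ll}
(\rho-2)^2Z=-6(\rho-1)^2(2\rho^3-6\rho^2+3\rho-1)&\text{on }\Pi_1=0,\\[3pt]
(\rho-1)^2Z=(2\rho-1)(4\rho^3-6\rho+3)&\text{on }\Pi_2=0 .
\end{array}
\end{equation}

We first show that $-\frac34<r<\frac12$. If $r>0$, then $9r<x=4+wr<4+r$, so
$r<\frac12$. Suppose $r\le-\frac34$, so that $0<b=-\rho\le\frac43$. By
\eqref{ends}, $Z<0$ at $x=4-1/(1+b)$. Hence our point has $2<x<4-1/(1+b)$, and
$\Pi_1<0<\Pi_2$. Also $V>0$, and $x-3<b$ gives
$$
U=x^2b^2+(3x^2-4x)b-(2x-3)(x-3)>0 .
$$
As a function of $e$, the quadratic $\cD/e$ is concave and positive at $0$. By
\eqref{disc} it is negative at $U/V$. So $\cD>0$ forces $e<U/V$, contrary to
$\Phi\le0$.

By \eqref{X}, $w'=(Y+K)/r-wY-wrK$ and $r'=2rY+r^2K$. At fixed $w,r$ these are
affine in $e$, with slopes $(2-r-wr)/r$ and $r(2-r)$. By \eqref{YK}, their values
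at $e=U/V$ are $\Pi_1\alpha/V$ and $\Pi_1\beta/V$, where
$$
\alpha=6w-w^2-1-4wr,\qquad \beta=4-10r+2r^2+wr(2-r-r^2).
$$
Therefore
\begin{equation}\label{cross}
2\,\frac zr\,(r^2V)\,\dot\zeta=(r\Pi_1)A_1-\Phi A_2,
\end{equation}
where
$$
A_1=\alpha\zeta_w+\beta\zeta_r,\qquad
A_2=(2-r-wr)\zeta_w+r^2(2-r)\zeta_r,
$$
$$
r\Pi_1=2-5r+wr(1-2r),\qquad r^2V=4-10r+(3-w)r^2 .
$$
By continuity \eqref{cross} also holds at $R_k$, where $r=0$. The estimates
below all come from \eqref{zeta}.

Let $-\frac34<r<0$. Then
$$
9\zeta(\tfrac13,r)=r(36-46r-10r^2)<0,\qquad
9\zeta(\tfrac23,r)=36+15r-40r^2-22r^3>0 .
$$
So $\frac13<w<\frac23$. In this rectangle
$\zeta_w,\zeta_r,\alpha,\beta,r\Pi_1,r^2V$ are all positive, and \eqref{cross}
gives the claim.

Let $0\le r<\frac12$. Then $\zeta(\frac13,r)\ge0$. Since $r^3\ge0.48r-0.128$,
$$
-16\,\zeta(\tfrac14,r)=16-75r+85r^2+13r^3\ge85r^2-68.76r+14.336>0 .
$$
So $\frac14<w\le\frac13$. This gives
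$$
\zeta_w\ge12-8.5r>7,\qquad
\zeta_r\ge4-\tfrac{85}8r-\tfrac{10}3r^2>-3,\qquad A_2>0 .
$$

Suppose $r\Pi_1>0$. Then $5r<2+\frac1{24}$, so $r<0.41$. Hence $r^2V>0$,
$\beta>0$ and $\alpha>\frac7{16}-r>0.0275$. For $r\le\frac13$ we have
$\zeta_r>0$, so $A_1>0$. On $[\frac13,0.41]$ the concave function
$$
\zeta(0.26,r)=-0.88+4.6028r-5.2876r^2-0.8476r^3
$$
is positive at both ends, so $w<0.26$. It follows that $\zeta_r>-0.2$,
$\beta<1.1$ and $\zeta_w>8.5$. Thus $A_1>0.0275\cdot8.5-0.22>0$, and
\eqref{cross} gives the claim.

Suppose $r\Pi_1\le0$. Then $r>0$ and $x>4$. The point is not on $R_2C_3$. Indeed,
there $u_1+u_2=2-\varepsilon$ with $\varepsilon>0$, so
$\rho-2\ge\varepsilon+1/u_3$ and
$\Pi_1\ge(u_3-\varepsilon)(\varepsilon+1/u_3)-1>0$. Hence the point is on $R_1T$
with $u_1<1$, and $Y>0$. At fixed $w,r$, both $Y=1-x+(1-r)e$ and $\zeta'$
increase with $e$, the latter with slope $A_2/r$. At the value of $e$ for which
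$Y=0$, we have $K=-r\Pi_1/(1-r)\ge0$ and
$$
\zeta'=K\,[(1/r-wr)\zeta_w+r^2\zeta_r]\ge0 .
$$
So $\zeta'>0$ at our point, where $z>0$.
\end{proof}

\begin{lemma}
The set $\{Q\ge0\}\subset B$ is connected or empty. Every multiple zero of $Q$
on $B$ has $\ddot Q<0$.
\end{lemma}

\begin{proof}
We first show that zeros outside $B^\circ$ have $\zeta>0$. At $T$ and on $TR_3$
this follows from \eqref{zspecial} and Lemma~2(c). On $R_1T$ we have $x>4$. A
zero there with $\zeta\le0$ belongs to case (A1), and has $0<w\le W\le\frac13$.
Then $r\Pi_1>0$ gives $r<0.41$. By \eqref{YK},
$$
rVY=\Pi_1\,[2-4r-r^2+wr(1-r-r^2)]>0 .
$$
So $u_1<1$, and the zero lies in $B^\circ$.

By Lemmas~1 and~2(d), a multiple zero lies in $B^\circ$ and has $\Theta=0$. The
differential of $Q$ on $\cM$ is nonzero there. For $z\ne0$ this holds because
$\partial_e\Phi=-V<0$, and for $z=0$ it was shown in Lemma~1. So \eqref{rule}
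gives $\dot Q=(2-x)G\zeta+G_1Q$ nearby, with $G_1$ analytic. By Lemma~3,
$\ddot Q=(2-x)G\dot\zeta<0$.

Suppose that $Q<0$ between two zeros $\tau_1<\tau_2$. Then
$\dot Q(\tau_1)\le0\le\dot Q(\tau_2)$, so $\zeta(\tau_1)\ge0\ge\zeta(\tau_2)$.
Thus $[\tau_1,\tau_2]\subset B^\circ$ and $\Theta(\tau_1)\ge0\ge\Theta(\tau_2)$.
But by Lemma~3, $\dot\Theta>0$ at every zero of $\Theta$ in this segment. This is
a contradiction.
\end{proof}

We now find the signs of $Q$ at the ends of $B$. It is negative at $R_3$, and
positive near an end $C_k$. A planar initial point has $x>2$ and $p<0$. By
\eqref{planar}, $Q$ is negative near it if $g<g_0$ and positive if $g>g_0$. If
$g=g_0$, then $x=3$ and $\cD=-27p(4+p)$ at this point, so $4+p>0$. Formula
\eqref{X} gives $\Phi=-3(4+p)\rho+O(\rho^2)$. This is positive on the physical
side $\rho<0$.

Lemma~4 now gives all entries of the table for $B_2$, and those for $B_1$ with
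$g\ge g_0$. For $g<g_0$ it shows that $B_1$ has no turning point, one double
turning point, or two simple ones.

\paragraph{The curve $\Sigma$.}
A double zero has $w=W(r)$ and $e=U/V$. If $r<0$, then $\Pi_1<0$, hence
$\Pi_2<0$. By \eqref{ends} this is equivalent to $\rho<\rho_-$. If $r>0$, case
(A1) holds, and by \eqref{ends} $\Pi_1>0$ is equivalent to $\rho>\rho_+$. If
$r=0$, the equations $\nu_1=\zeta(R_1)=0$ give
$\Gamma\propto(3,1+\sqrt3,1-\sqrt3)$. So every double zero is described by
\eqref{Sigma}.

Conversely, let $r\neq0$ lie in $(1/\rho_-,1/\rho_+)$. If $r<0$, then $2<x<4$
and $\rho<-\frac43$. So $U,V>0$ and $\Pi_1,\Pi_2<0$. If $r>0$, then $4<x<5$,
$r<0.41$, $\kappa>9$, $V>0$ and $\Pi_1>0>\Pi_2$. In both cases \eqref{disc}
gives $\cD/e>0$. For $r>0$ this quadratic is negative when $e\le0$, so $e>0$ in
both cases. Thus the $u_k$ are real, distinct and physical.

By \eqref{chi}, $\chi<0$. So exactly one $u_k$ exceeds $2$, and the intensities
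are nonzero and of different signs. By \eqref{dPhi}, $\Phi=\dot\Phi=0$. If two
intensities coincided, the point would lie on the asymmetric family of Section~5,
where $\dot s\ne0$, and $q$ would have a physical double root. This is
impossible. So we have a double zero for distinct intensities. By the previous
steps it lies on $B_1$, and $g<g_0$. Thus $\Sigma\subset\Omega$.

As $r\to0$ we have $u\to(0,2,2)$, $u_1/r\to1$ and $(4-u_2-u_3)/r\to\frac23$. The
first line of \eqref{special} then gives $(u_2-u_3)^2/r^2\to\frac43$. So the
parametrization is continuous at $r=0$. It is injective, because by Lemma~4 a
given $\Gamma$ has at most one double zero. At the ends of the interval,
$\Pi_2=0$ or $\Pi_1=0$, and $V\ne0$. The triples $(x-4,2,2)$ and $(1,1,x-2)$,
respectively, have the same $x$ and $\rho$, and satisfy $\Phi=0$ by \eqref{iso}.
So they are the limits of $u$. They give the points $(0,0)$ and $(1,g_*)$ of the
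boundary of $\Omega$. By the Jordan curve theorem, $\Sigma$ divides $\Omega$ into
two components.

Off $\Sigma$ all zeros of $Q$ are simple, and $\Phi\ne0$ at the ends of $B$. So
the number of turning points on $B_1$ is constant on each component. At a double
zero $\ddot Q<0$, and the differential of $Q$ in the intensities is nonzero. So
the local maximum of $Q$ takes both signs for nearby intensities, and both
numbers $0$ and $2$ occur. At $g=g_0$,
$$
\nu_1=\Gamma_2^2\,(2\Gamma_1^2+2\Gamma_1\Gamma_2+\Gamma_2^2)/(\Gamma_1+\Gamma_2)^2>0 .
$$
Hence $Q(R_1)>0$ for $g$ slightly below $g_0$, and the number $2$ belongs to
$\Omega_2$. Finally, the factor before $\Lambda$ in \eqref{QL} has a simple pole
at $T$, and is finite and nonzero at all other physical points except $O$. At
$O$ we have $\Lambda\neq0$ by Lemma~2. This gives the zeros of $\Lambda$ and
completes the proof of Theorem~2. \qed

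\begin{remark}
The region $\Omega$ is the case $\sum a_ia_j<0$, $\sum a_k<0$ of \cite{BL3},
which is represented there by one diagram. By Theorem~2 it contains two open
regions, with two and with four turning points. An example with four is
$\Gamma=(5,4,-2)$, for which $g<g_0=20/9$ and $\nu_1=16>0$.
\end{remark}

\begin{remark}
The compact case with a negative intensity is $g>\Gamma_1+\Gamma_2$. In
\cite{BL2} all its collinear configurations are described as stable. Here all
$\sigma_k<0$, so $\sigma_1\sigma_2\neq9\sigma_3$, and the unique turning point
differs from $T$. The configurations between these two points have $\Lambda<0$
and are unstable.
\end{remark}

\section{Lyapunov stability}

\begin{theorem}
Let the intensities be arbitrary and nonzero. A collinear configuration is
Lyapunov stable if $\Lambda>0$ and unstable if $\Lambda<0$. The configuration $T$
is stable if and only if $\sigma_2>0$. Turning points other than $T$ are
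unstable. A pitchfork point is stable if and only if the asymmetric
configurations next to it are stable.
\end{theorem}

By Sections~4--6 these cases are exhaustive. The criteria for equilateral and
right isosceles triangles go back to \cite{PM}.

\begin{proof}
At $O$ the integral $|\mathbf J|^2$ has a strict minimum, so $O$ is stable. Near
any other collinear configuration the level of $d$ is an analytic symplectic
surface, and the configuration is a critical point of $f$ on it. By Remark~1 this
critical point is isolated, unless it is $T$ and $\sigma_2=0$.

If an isolated critical point is an extremum, then $(f-f_0)^2+(d-d_0)^2$ is a
Lyapunov function. Otherwise the level set of $f$ contains an outgoing
separatrix. So the point is stable exactly when its index is $1$. By \eqref{QL},
this settles the case $\Lambda\ne0$.

The index of a degenerate point is the sum of the indices of the nearby
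equilibria on either neighbouring level of $d$. Away from $T$ all of them are
collinear. At a simple turning point there are none on one side, so the index is
$0$. At a double turning point there is one saddle, so the index is $-1$. At a
pitchfork, let $\iota$ and $\iota'$ be the indices of the symmetric and the
asymmetric equilibria on the side where both exist. By \eqref{sym}, the symmetric
equilibrium on the other side has index $-\iota$. So the index of the pitchfork
point is $\iota+2\iota'=-\iota=\iota'$.

The level of $d$ is a double cover of the part $F\ge0$ of a plane in the space of
the $m_k$. At $T$ the restriction of $f$ to this plane is critical, and its
Hessian determinant has the sign of $a_1a_2a_3\sum a_k=\sigma_2/\sigma_3^2$. If
$\sigma_2>0$, we have a strict extremum. If $\sigma_2<0$, then $f-f(T)$ takes
both signs on the side $F>0$ of the smooth curve $F=0$, so $T$ is unstable. If
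$\sigma_2=0$, then $d=0$ and $f$ is homogeneous of degree zero. The orbits then
lie on rays, and a nonequilateral orbit that starts near $T$ runs along its ray
to the origin. So $T$ is unstable.
\end{proof}

We close with the resulting list of cases for distinct intensities.
\begin{enumerate}
\item Positive intensities: three branches and two turning points.
\item The region $\Omega_0$: three branches and two turning points.
\item The region $\Omega_2$: three branches and four turning points. The
additional pair is born on the curve $\Sigma$.
\item $g_0\le g<g_1$: three branches and two turning points.
\item $g\ge g_1$, which includes the compact case with a negative intensity: two
branches and one turning point.
\end{enumerate}

\end{document}
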